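\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\hd}{\mbox{H-dim}\;}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Failure of the Jones--Wolff theorem]{On the Failure of the Jones--Wolff Theorem for $p$-Laplace Type Equations in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be convex and homogeneous of degree $p$. Let $u$ be a positive solution of
\[
\nabla\cdot\nabla f(\nabla u)=0
\]
near a compact set $K\subset\R^n$, with $u=0$ on $K$, and let $\mu=\nabla\cdot\nabla f(\nabla u)$ be the associated measure on $K$. Akman, Lewis and Vogel proved that $\mu$ has dimension at most $n-1$ when $p\ge n$, under a thickness assumption if $p=n$. Counterexamples were known only for $p\le 2$ and for $p$ close to $2$.

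We show that for the $p$-Laplacian the bound fails for every $p$, as soon as $n\ge C^p$ with $C$ an absolute constant. We also show that it fails for every $n$ and every $p<n$ when $f(\eta)=(|\eta|+\lambda\eta_n)^p$ and $\lambda$ is close to $1$. Hence $p\ge n$ is the exact condition for this class of equations. In both results $K$ is a self-similar Cantor set, and $\mu$ is absolutely continuous with respect to a Hausdorff measure of dimension greater than $n-1$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and $1<p<\infty$, and write points of $\R^n$ as $x=(x',x_n)$. Call $f:\R^n\to[0,\infty)$ \emph{admissible} if it is smooth away from the origin, $f(t\eta)=t^pf(\eta)$ for $t\ge0$, and for some $c_*\geq 1$,
\begin{equation}\label{ell}
c_*^{-1}|\eta|^{p-2}|\xi|^2\le\lan D^2f(\eta)\xi,\xi\ran\le c_*|\eta|^{p-2}|\xi|^2\qquad(\eta\ne0,\ \xi\in\R^n).
\end{equation}
Then $\nabla f$ is $\delta$-monotone in the sense of \cite{A}. As in \cite{A,ALV2}, we do not require $f$ to be even. A \emph{solution} in an open set $G$ is a continuous function $u\in W^{1,p}_{\rm loc}(G)$ that satisfies
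\begin{equation}\label{pde}
\nabla\cdot\nabla f(\nabla u)=0
\end{equation}
weakly. For $f(\eta)=|\eta|^p/p$ this is the $p$-Laplace equation.

Let $K$ be compact and let $O$ be an open neighborhood of $K$. Suppose that
\begin{equation}\label{u}
u\in C(O),\qquad u=0\text{ on }K,\qquad u\text{ is a positive solution in }O\setminus K.
\end{equation}
Then there is a finite Borel measure $\mu$ on $K$ with
\begin{equation}\label{mu}
\int\lan\nabla f(\nabla u),\nabla\phi\ran\rd x=-\int\phi\rd\mu\qquad\text{for }\phi\in C_0^\infty(O).
\end{equation}
For the $p$-Laplacian, $\mu$ is called a $p$-harmonic measure.

\begin{remark}
Let $\sigma$ denote surface measure. On a $C^{1,1}$ boundary whose unit normal $\nu$ points into $\{u>0\}$, we have $\nabla u=|\nabla u|\nu$ and
\begin{equation}\label{density}
\rd\mu=\lan\nabla f(\nabla u),\nu\ran\rd\sigma=\frac{p\,f(\nabla u)}{|\nabla u|}\rd\sigma .
\end{equation}
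\end{remark}

Let $H^s$ denote $s$-dimensional Hausdorff measure, and put
\[
\hd\mu=\inf\{s:\ \mu\text{ is concentrated on a Borel set }E\text{ with }H^s(E)=0\}.
\]
By a \emph{self-similar Cantor set} we mean a nonempty compact set $K$ that is the disjoint union of finitely many, and at least two, sets $x_i+rK$, where $0<r<1$.

The subject begins with harmonic measure $\omega$. After work of Carleson \cite{C} and Makarov \cite{M}, Jones and Wolff \cite{JW} proved the following theorem, which was sharpened in \cite{W1}.

\begin{theorem}
For every planar domain, $\hd\omega\le1$.
\end{theorem}

In space, Bourgain \cite{B} showed that $\hd\omega$ stays away from $n$. Colbrook and Sadeghi \cite{CS} and Badger and Jain \cite{BJ} have recently obtained $\hd\omega<n-1+e^{-2}$. The direct analogue of the Jones--Wolff theorem is false, by a construction of Wolff \cite{W2}; see also \cite{LVV}.

\begin{theorem}
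For $n\ge3$ there is a domain in $\R^n$ with $\hd\omega>n-1$.
\end{theorem}

The study of $p$-harmonic measure in the plane was begun by Bennewitz and Lewis \cite{BL} and continued in \cite{LNP,L}. Akman \cite{A} treated general $f$.

\begin{theorem}
Let $\Omega\subset\R^2$ be a bounded simply connected domain. Let $\mu$ be the measure of a positive solution near $\partial\Omega$ that vanishes on $\partial\Omega$. Then $\hd\mu\le1$ if $p\ge2$, and $\hd\mu\ge1$ if $p\le2$.
\end{theorem}

Lewis, Nystr\"om and Vogel \cite{LNV} adapted Wolff's construction to the $p$-Laplacian.

\begin{theorem}\label{tLNV}
Let $n\ge3$. There are snowflake domains whose $p$-harmonic measure has dimension greater than $n-1$ if $1<p<2$, and also if $p$ is sufficiently close to $2$.
\end{theorem}

In the other direction, Akman, Lewis and Vogel proved the next theorem, first for the $p$-Laplacian \cite{ALV1} and then for general $f$ \cite{ALV2}.

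\begin{theorem}\label{tALV}
Let $f$ be admissible and let $u,\mu$ be as in \eqref{u}, \eqref{mu}. If $p>n$, then $\mu$ is concentrated on a set of $\sigma$-finite $H^{n-1}$ measure. The same holds for $p=n$ if $\partial K$ is locally uniformly fat in the sense of $n$-capacity.
\end{theorem}

These results leave open where in the interval $(2,n)$ the behavior changes. Small perturbations of a hyperplane suggest that the change comes soon after $p=2$, since for $p>2$ their second order effect lowers the dimension \cite{LNV}. Our first theorem shows that this suggestion is wrong.

\begin{theorem}\label{tA}
There is an absolute constant $C_0$ with the following property. Let $2\le p<\infty$, $n\ge C_0^{\,p}$ and $f(\eta)=|\eta|^p/p$. Then there are $\gamma>0$ and a self-similar Cantor set $K\subset\R^n$ such that
\begin{itemize}
\item[a)] functions $u$ satisfying \eqref{u} exist;
\item[b)] for each of them, $\mu$ is nonzero and absolutely continuous with respect to $H^{n-1+\gamma}$.
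\end{itemize}
In particular, $\hd\mu>n-1$.
\end{theorem}

Our second theorem shows that the range of $p$ in Theorem \ref{tALV} cannot be enlarged in any dimension.

\begin{theorem}\label{tB}
Let $n\ge2$ and $1<p<n$. There is $\lambda_0=\lambda_0(n,p)<1$ such that for $\lambda_0<\lambda<1$ the function
\[
f(\eta)=\tfrac1p\,(|\eta|+\lambda\eta_n)^p
\]
is admissible, and \textup{a), b)} hold for some $\gamma>0$ and some self-similar Cantor set $K\subset\R^n$.
\end{theorem}

A self-similar Cantor set has positive dimension, and each small ball centered on it contains a copy of it of comparable size. So it is uniformly fat for $n$-capacity, and we obtain the following corollary.

\begin{corollary}
\textup{a)} The inequality $\hd\mu\le n-1$ holds for all admissible $f$ of degree $p$, all self-similar Cantor sets in $\R^n$ and all $u$ as in \eqref{u}, if and only if $p\ge n$.

\textup{b)} Suppose that all $p$-harmonic measures in $\R^n$ have dimension at most $n-1$ whenever $p>p_0(n)$. Then $p_0(n)\ge\log n/\log C_0$ for $n\ge C_0^2$. For no $p\geq2$ does the Jones--Wolff bound hold in all dimensions.
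\end{corollary}

We do not know whether $\log n$ is the true order of the threshold for the $p$-Laplacian. We also give no explicit value of $\gamma$.

The paper is arranged as follows. In Section \ref{slem} we reduce both theorems to an inequality for the boundary gradient of a solution in a periodic domain. We verify this inequality for the $p$-Laplacian in Section \ref{sA}, and for the equation of Theorem \ref{tB} in Section \ref{sB}.

The plan of making $\int\log|\nabla u|\rd\mu$ negative and then iterating is due to Wolff \cite{W2}, building on Carleson \cite{C}. Lemma \ref{ripple} is a version of the second order calculations in \cite{W2,LNV}. Reductions to self-similar sets occur for harmonic measure in work of Makarov and in \cite[Theorem 1.3]{CS}; ours uses only the comparison principle.

The new ingredient is a large perturbation. We cut a narrow opening in a flat boundary and put a huge cavity behind it. An identity of Rellich type shows that the opening has bounded cost. The part of $\mu$ that passes through spreads over a large area, and so it can gain an unbounded amount. The difficulty is that the ceiling of the cavity absorbs this part before it has spread. We overcome this by high dimension in Theorem \ref{tA} and by anisotropy in Theorem \ref{tB}.

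\section{Some Lemmas}\label{slem}

In this section $f$ is any admissible function. The letters $c,C$ denote positive constants that may change from line to line. We write $B(x,r)$ for an open ball.

\subsection{Basic estimates for solutions}

Equation \eqref{pde} is preserved by translations, by dilations, and by $u\mapsto au+b$ with $a>0$. The next lemma is standard \cite{HKM,S}. Its proofs do not need $f$ to be even, since $-u$ solves the equation for the admissible function $f(-\eta)$.

\begin{lemma}\label{basic}
\textup{a)} Solutions minimize $\int f(\nabla u)\rd x$ for their boundary values. If $v$ is a subsolution and $w$ is a supersolution in a bounded open set, both continuous up to the boundary, then $v\le w$ on the boundary implies $v\le w$ inside. The same holds for periodic functions on a set that is bounded modulo the periods.

\textup{b)} A nonconstant solution in a connected open set has no interior maximum or minimum.

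\textup{c)} A continuous function $u\ge0$ that is a solution in $\{u>0\}$ is a subsolution. If it is defined in $B(x,r)$, its measure satisfies
\[
\mu(\overline B(x,r/2))\le Cr^{n-p}\sup\nolimits_{B(x,r)}u^{p-1}.
\]
\end{lemma}

We always extend by zero a solution that vanishes on a boundary. We use the gradient estimates of Tolksdorf \cite{T} and Lieberman \cite{Li} in the following local form.

\begin{lemma}\label{reg}
Let $\partial G\cap B(x,2)$ be empty or of class $C^{1,1}$. Let $v$ be a bounded weak solution of $-\nabla\cdot\nabla f(\nabla v)=\varepsilon$ in $G\cap B(x,2)$, where $0\le\varepsilon\le1$. Suppose that $v$ has $C^{1,1}$ boundary values on $\partial G\cap B(x,2)$. Then $v\in C^{1,\beta}(\overline G\cap B(x,1))$. The exponent $\beta>0$ and the norm depend only on $n,p,c_*$, on $\sup|v|$, and on the $C^{1,1}$ bounds for the boundary and the boundary values.
\end{lemma}

Thus locally bounded families of such solutions are locally precompact in $C^1$ up to the boundary. We also use the following observation often. If $0\le v\le w$ are $C^1$ up to a boundary point at which both vanish, and $v=0$ on the boundary, then $\nabla v=t\nu$ there with $0\le t\le\lan\nabla w,\nu\ran$.

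\subsection{Periodic domains}

Given a unit vector $N$, write $y=y'+y_NN$ with $y'\perp N$. A \emph{periodic domain with direction $N$} is a connected open set $D$ with $C^{1,1}$ boundary that has two properties.
\begin{itemize}
\item[(i)] It is invariant under a cubic lattice in $N^\perp$, with fundamental cube $Q$.
\item[(ii)] In the prism $Q+\R N$ it agrees with $\{y_N>0\}$ outside a compact subset of the interior of the prism.
\end{itemize}
We put $S=\partial D\cap(Q+\R N)$ and $a_D=\sup_{\partial D}|y_N|$.

\begin{lemma}\label{per}
There is a periodic positive solution $U$ in $D$ with $U=0$ on $\partial D$ and $|U-y_N|\le a_D$. It has the following properties.

\textup{a)} Let $V\ge0$ be a solution in $D$ that vanishes continuously on $\partial D$. If $V\le ay_N+b$ for some $a>0$ and $b\in\R$, then $V\le aU$.

\textup{b)} The measure $\mu$ of $U$ satisfies
\begin{equation}\label{mean}
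\mu(S)=p\,f(N)\,\sigma(Q),\qquad \int_S\nabla U\rd\mu=\mu(S)\,N .
\end{equation}

\textup{c)} If $\{y_N>0\}\subset D$ and $M=\max_{\{y_N=0\}}U$, then $y_N\le U\le y_N^++M$.
\end{lemma}

\begin{proof}
For $H>a_D$ let $D_H=D\cap\{y_N<H\}$. The periodic solution in $D_H$ that equals $0$ on $\partial D$ and $H$ on $\{y_N=H\}$ lies between $y_N-a_D$ and $y_N+a_D$. We obtain $U$ as a limit along a sequence $H\to\infty$. Part c) follows by comparing $U$ with $(1-\varepsilon)y_N$ and $(1+\varepsilon)y_N+M$ in $\{0<y_N<H\}$ for large $H$, and with $M$ in $\{y_N<0\}$.

To prove a), take $a=1$ and $H$ large. Let $v_\varepsilon$ be the periodic solution of $-\nabla\cdot\nabla f(\nabla v_\varepsilon)=\varepsilon$ in $D_H$ that equals $0$ on $\partial D$ and $H+b$ on $\{y_N=H\}$. By Lemma \ref{reg}, $V$ and $v_\varepsilon$ have bounded gradients in $D_H$. The function $w=(V-v_\varepsilon)^+$ vanishes on $\partial D_H$. Test both equations with $we^{-\kappa|y'|}$ and subtract. Monotonicity of $\nabla f$ gives
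\[
\varepsilon\int_{D_H}we^{-\kappa|y'|}\rd y\le C\kappa\int_{D_H}we^{-\kappa|y'|}\rd y ,
\]
with $C$ independent of $\kappa$. Taking $\kappa$ small shows that $V\le v_\varepsilon$. Now let $\varepsilon\to0$ and use periodic comparison. This gives $V\le v_0\le\frac{H+b}{H-a_D}U$ in $D_H$. Finally let $H\to\infty$.

For b), note that $U(Hy)/H\to y_N$ uniformly as $H\to\infty$. By Lemma \ref{reg} and periodicity, $\nabla U\to N$ uniformly as $y_N\to\infty$. The continuous vector fields
\[
\nabla f(\nabla U)\qquad\text{and}\qquad T_j=U_{y_j}\nabla f(\nabla U)-f(\nabla U)e_j
\]
are weakly divergence free in $D$. For $T_j$ this is the vanishing of the first variation of the energy under changes of the independent variable. On $\partial D$ we have $\nabla U=|\nabla U|\nu$, so Euler's formula gives
\[
\lan T_j,\nu\ran=(1-\tfrac1p)\,U_{y_j}\lan\nabla f(\nabla U),\nu\ran .
\]
At infinity the components of the two fields along $N$ tend to $pf(N)$ and $(p-1)f(N)N_j$. Apply the divergence theorem in one period of $D_H$ and let $H\to\infty$.
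\end{proof}

Let $\Psi:\R^n\setminus\{0\}\to\R$ be continuous, with
\begin{equation}\label{Psi}
\Psi(t\eta)=\Psi(\eta)+\log t\qquad(t>0).
\end{equation}
We call $N$ \emph{favorable for $\Psi$} if there is a periodic domain with direction $N$ for which
\begin{equation}\label{fav}
\frac1{\mu(S)}\int_S\Psi(\nabla U)\rd\mu<\Psi(N).
\end{equation}
We shall use two tests for this property. The first allows us to ignore the unperturbed part of the boundary.

\begin{lemma}\label{top}
Let $\Gamma\subset S$ be a Borel set such that $\nu=N$ on $S\setminus\Gamma$. Then \eqref{fav} holds provided that
\[
\int_\Gamma\big(\Psi(\nabla U)-\Psi(N)+1-\lan\nabla U,N\ran\big)\rd\mu<0 .
\]
\end{lemma}

\begin{proof}
By \eqref{mean}, the same integral over $S$ equals $\int_S(\Psi(\nabla U)-\Psi(N))\rd\mu$. On $S\setminus\Gamma$ we have $\nabla U=tN$, and the integrand is $\log t+1-t\le0$.
\end{proof}

\begin{lemma}\label{ripple}
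Suppose that $\Psi$ is $C^2$ near $N$, and put $A=D^2\Psi(N)$ and $B=D^2f(N)$. Let $a,b$ be a basis of a two-dimensional subspace $P$ containing $N$, with $\lan Ba,b\ran=0$. Then $N$ is favorable provided that
\begin{equation}\label{trace}
\frac{\lan Aa,a\ran}{\lan Ba,a\ran}+\frac{\lan Ab,b\ran}{\lan Bb,b\ran}<0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose a unit cube $Q\subset N^\perp$ with an edge $\tau\in P$. Let $\phi$ be smooth with compact support in the interior of $Q$, and extend it periodically. Let $U_\varepsilon$ be the solution of Lemma \ref{per} for $D_\varepsilon=\{y_N>\varepsilon\phi(y')\}$.

Since $|U_\varepsilon-y_N|\le C\varepsilon$, Lemma \ref{reg} shows that $\nabla U_\varepsilon\to N$ uniformly, with uniform H\"older bounds. The bounded functions $w_\varepsilon=(U_\varepsilon-y_N)/\varepsilon$ equal $-\phi$ on $\partial D_\varepsilon$. They solve $\nabla\cdot(B_\varepsilon\nabla w_\varepsilon)=0$, where
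\[
B_\varepsilon=\int_0^1D^2f\big(N+t(\nabla U_\varepsilon-N)\big)\rd t\to B .
\]
By the Schauder estimates \cite[Section 8.11]{GT}, they converge in $C^1$ up to the boundary. The limit $w$ is the bounded periodic solution of $\nabla\cdot(B\nabla w)=0$ in $\{y_N>0\}$ with boundary values $-\phi$. By \eqref{mean}, the linear term in the Taylor expansion of $\Psi$ at $N$ has mean zero. Hence
\[
\frac1{\mu(S)}\int_S\Psi(\nabla U_\varepsilon)\rd\mu=\Psi(N)+\frac{\varepsilon^2}2\int_Q\lan A\nabla w,\nabla w\ran\rd\sigma+o(\varepsilon^2).
\]

For $0\ne\xi\in N^\perp$ let $\zeta(\xi)=\xi+tN$, where $t$ is the root of $\lan B\zeta,\zeta\ran=0$ with positive imaginary part. Here the pairing is bilinear. Expanding $w$ in the functions $e^{i\lan\zeta(\xi),y\ran}$, we find that the last integral is
\[
\sum_{\xi\ne0}|\hat\phi(\xi)|^2q(\xi),\qquad q(\xi)=\lan A\zeta(\xi),\overline{\zeta(\xi)}\ran .
\]
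The function $q$ is even, continuous and homogeneous of degree $2$. The real and imaginary parts of $\zeta(\tau)$ are a $B$-orthogonal basis of $P$ with equal $B$-lengths. The left side of \eqref{trace} is a trace, so it is the same for all $B$-orthogonal bases. Therefore $q(\tau)<0$.

Take $\phi=\chi(y')\cos(2\pi j\lan\tau,y'\ran)$, with $\chi\not\equiv0$ smooth and supported in the interior of $Q$. As $j\to\infty$, the sum divided by $j^2$ tends to $2\pi^2q(\tau)\int\chi^2<0$. Fix a large $j$, and then a small $\varepsilon$.
\end{proof}

\begin{remark}
For the $p$-Laplacian and $\Psi=\log|\eta|$, the left side of \eqref{trace} is $(p-2)/(p-1)$. So Lemma \ref{ripple} applies when $p<2$, in agreement with Theorem \ref{tLNV}, and it gives nothing when $p\ge2$.
\end{remark}

\subsection{From periodic domains to Cantor sets}

Let $E\subset\overline B(0,1/2)$ be a compact set bounded by a $C^{1,1}$ hypersurface. Let $u_E$ denote the solution in $B(0,4)\setminus E$ that equals $0$ on $E$ and $1$ on $\partial B(0,4)$. Let $\mathcal E$ be the family of those $E$ that lie in $B(0,1/4)$ and contain $\overline B(0,1/8)$ in their interior.

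\begin{lemma}\label{amplify}
Suppose that $\Psi$ satisfies \eqref{Psi} and that every unit vector is favorable for $\Psi$. Then there is $\alpha\in(0,1]$ such that
\begin{equation}\label{inf}
\inf_{E\in\mathcal E}\int_{\partial E}|\nabla u_E|^{p-1+\alpha}\rd\sigma=0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a uniform gain.} Put $\G_\alpha(\eta)=e^{\alpha\Psi(\eta)}pf(\eta)/|\eta|$ and $\G_\alpha(0)=0$. This function is continuous, positive away from $0$, and homogeneous of degree $p-1+\alpha$. For a periodic domain $D$ with direction $N$, \eqref{density} and \eqref{mean} give
\[
Y_D(\alpha):=\frac{\int_S\G_\alpha(\nabla U)\rd\sigma}{\G_\alpha(N)\,\sigma(Q)}=\frac1{\mu(S)}\int_Se^{\alpha(\Psi(\nabla U)-\Psi(N))}\rd\mu .
\]
So $Y_D$ is convex and $Y_D(0)=1$. If \eqref{fav} holds, then $Y_D(\alpha_N)<1$ for some $\alpha_N\in(0,1]$.

Let $R_j$ be rotations that tend to the identity, and let $U_j$ be the solution for $R_jD$. The functions $U_j\circ R_j$ solve the equation for $f\circ R_j$ in $D$ and are at most $y_N+a_D$. By Lemmas \ref{reg} and \ref{per}, they are locally precompact in $C^1$, and every limit is at most $U$. Thus
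\[
\limsup_j Y_{R_jD}(\alpha_N)\le Y_D(\alpha_N).
\]
Now use compactness of the sphere and convexity of $Y_D$. We obtain $\alpha\in(0,1]$ and $\kappa>0$ such that every direction has a periodic domain with $Y_D(\alpha)\le1-\kappa$.

Write $\G=\G_\alpha$ and $J(E)=\int_{\partial E}\G(\nabla u_E)\rd\sigma$. It suffices to find, for each $E\in\mathcal E$ with $J(E)>0$, a set $E'\in\mathcal E$ with
\begin{equation}\label{contract}
J(E')\le(1-7^{1-n}\kappa)J(E).
\end{equation}

\emph{Step 2: flattening.} For small $t$ choose a maximal $6t$-separated set $\{z_l\}\subset\partial E$. Near $z_l$ the boundary is the graph of a function over the tangent plane at $z_l$. Multiply this function by $1-\chi(\cdot/t)$, where $\chi$ is a fixed cutoff that equals $1$ on the unit disc and is supported in its double. We obtain a set $E_t\in\mathcal E$ whose boundary contains disjoint flat discs $\Delta_l$ of radius $t$.

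The boundaries $\partial E_t$ have uniform $C^{1,1}$ bounds and tend to $\partial E$ in $C^1$. By comparison and Lemma \ref{reg}, the boundary gradients converge uniformly. The balls $B(z_l,6t)$ cover $\partial E$. So as $t\to0$,
\begin{equation}\label{flat}
J(E_t)\to J(E),\qquad\sum_l\int_{\Delta_l}\G(\nabla u_{E_t})\rd\sigma\ge6^{1-n}J(E)-o(1).
\end{equation}
Fix a small $t$ and write $v=u_{E_t}$.

\emph{Step 3: inserting the periodic domains.} Let $N_l$ be the normal to $\Delta_l$ that points out of $E_t$. Let $D_l$ be the domain with direction $N_l$ from Step 1. For small $\rho$, consider those cubes of the lattice of $z_l+\rho D_l$ that lie in $\Delta_l$. Replace each of them by the corresponding piece of $z_l+\rho\,\partial D_l$. This gives a set $E_{t,\rho}\in\mathcal E$, with solution $v_\rho$. In the rest of this step, constants may depend on everything except $\rho$.

The set $E_{t,\rho}$ lies within distance $C\rho$ of $E_t$. It contains the inner parallel set of $E_t$ at distance $C\rho$, whose solution has a bounded gradient by Lemma \ref{reg}. So $v_\rho\le C\rho$ on $E_t$ and $v\le C\rho$ on $E_{t,\rho}$. By comparison,
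\begin{equation}\label{close}
|v_\rho-v|\le C\rho .
\end{equation}
Lemma \ref{reg}, applied at scale $\rho$, now gives $|\nabla v_\rho|\le C$ on $\partial E_{t,\rho}$.

Define $\Phi_\rho$ on $\partial E_t$ as follows. On a replaced cube, $\Phi_\rho$ is the integral of $\G(\nabla v_\rho)$ over the new piece of boundary, divided by the area of the cube. Elsewhere $\Phi_\rho=\G(\nabla v_\rho)$. Then $\Phi_\rho\le C$ and $J(E_{t,\rho})=\int\Phi_\rho\rd\sigma$. Outside the closed discs we have $\Phi_\rho\to\G(\nabla v)$, by \eqref{close} and Lemma \ref{reg}.

Let $x$ be an interior point of $\Delta_l$, and let $x_\rho$ be a corner of the cube containing $x$. The functions $\rho^{-1}v_\rho(x_\rho+\rho y)$ are solutions in larger and larger parts of $D_l$. By \eqref{close} and Lemma \ref{reg} they are locally precompact in $C^1$. Every limit $V$ satisfies $V\le|\nabla v(x)|\,y_{N_l}^++C$. Lemma \ref{per} a) gives $V\le|\nabla v(x)|\,U_l$, where $U_l$ is the solution for $D_l$. Therefore
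\[
\limsup_{\rho\to0}\Phi_\rho(x)\le(1-\kappa)\,\G(\nabla v(x)).
\]
By Fatou's lemma,
\[
\limsup_{\rho\to0}J(E_{t,\rho})\le J(E_t)-\kappa\sum_l\int_{\Delta_l}\G(\nabla v)\rd\sigma .
\]
Together with \eqref{flat}, this proves \eqref{contract}.
\end{proof}

The sets in Lemma \ref{amplify} may involve arbitrarily small scales. This does no harm, because the next lemma uses only one of them.

\begin{lemma}\label{cantor}
If \eqref{inf} holds for some $\alpha\in(0,1]$, then there are $\gamma>0$ and a self-similar Cantor set $K$ for which \textup{a)} and \textup{b)} of Theorem \ref{tA} hold.
\end{lemma}

\begin{proof}
By Lemma \ref{basic} b), there is $c_0>0$ such that $u_{\overline B(0,1/8)}\le1-2c_0$ on $\overline B(0,2)$. Put $\Lambda=7/c_0$. Let $\varepsilon>0$ be a small number, to be chosen in terms of $f$ and $\alpha$ only. Take $E\in\mathcal E$ and a smooth positive function $g$ on $\R^n$ with
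\[
g>|\nabla u_E|\text{ on }\partial E,\qquad\int_{\partial E}g^{p-1+\alpha}\rd\sigma<\varepsilon .
\]
For small $r$, let $\{x_i\}$ be a maximal $2r$-separated subset of $\partial E$. The sets $\partial E\cap B(x_i,r)$ are disjoint, so
\begin{equation}\label{sum}
\sum_ir^{n-1}g(x_i)^{p-1+\alpha}\le C(n)\,\varepsilon .
\end{equation}
Put $S_i(x)=x_i+rx$, $K_0=\overline B(0,1/2)$ and $K_{j+1}=\bigcup_iS_i(K_j)$. These sets decrease to a self-similar Cantor set $K$.

\emph{Step 1: a barrier.} Let $w_r$ be the continuous function that equals $\Lambda rg$ on $\partial E$, equals $1$ on $\partial B(0,4)$, and is a solution in $B(0,4)\setminus\partial E$. By comparison, $|w_r-u_E|\le\Lambda r\max_{\partial E}g$. Outside $E$, Lemma \ref{reg} shows that $w_r\to u_E$ in $C^1$ up to $\partial E$. Inside $E$, the function $w_r/(\Lambda r)$ is continuous, is independent of $r$, and has boundary values $g$. So for small $r$,
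\begin{equation}\label{wr}
w_r\le1-c_0\ \text{ on }\overline B(0,2),\qquad w_r\le(\Lambda+7)\,r\,g(x)\ \text{ on }\overline B(x,6r)\ \text{ for }x\in\partial E .
\end{equation}

We claim that $u_{K_j}\le w_r$ for all $j\ge1$. We argue by induction. Assume that $u_{K_j}\le1-c_0$ on $\overline B(0,2)$, which is true for $j=0$. Suppose that $u_{K_{j+1}}-w_r$ has a positive maximum $\tau$. By comparison, this maximum is attained at some $x\in\partial E$. Choose $x_i$ with $|x-x_i|\le2r$. By \eqref{wr},
\[
u_{K_{j+1}}\le M:=\tau+(\Lambda+7)rg(x)\qquad\text{on }B(x_i,4r).
\]
Hence $u_{K_{j+1}}\circ S_i\le Mu_{K_j}$ in $B(0,4)$. Evaluating at $S_i^{-1}(x)$ gives
\[
\tau+\Lambda rg(x)\le(1-c_0)\big(\tau+(\Lambda+7)rg(x)\big).
\]
This is impossible, since $(1-c_0)(\Lambda+7)<\Lambda$. So $u_{K_{j+1}}\le w_r$, and \eqref{wr} allows the induction to continue.

\emph{Step 2: one generation.} Let $v\ge0$ be a continuous subsolution near $\overline B(0,1)$. On $\partial B(0,1)$ we have $u_{K_j}\ge u_{K_0}\ge c$. So we may compare $v$ with $\max_{K_j}v+c^{-1}(\max_{\overline B(0,1)}v)\,u_{K_j}$ in $B(0,1)\setminus K_j$. By the claim and \eqref{wr},
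\begin{equation}\label{step}
\max_{\overline B(x_i,r)}v\le\max_{K_j}v+C_1\,r\,g(x_i)\max_{\overline B(0,1)}v\qquad(j\ge1).
\end{equation}
Here $C_1$ depends only on $f$. We fix $\varepsilon$ so that $C_1^{p-1+\alpha}C(n)\varepsilon\le1/4$, and then we fix $r$ so small that also $C_1r\max_{\partial E}g\le1/2$.

For a word $\mathbf i=(i_1,\dots,i_k)$ of length $|\mathbf i|=k$, put
\[
S_{\mathbf i}=S_{i_1}\circ\dots\circ S_{i_k},\qquad B_{\mathbf i}=S_{\mathbf i}(\overline B(0,1)),\qquad K_{\mathbf i}=S_{\mathbf i}(K).
\]
The functions $u_{K_j}$ increase to a solution in $B(0,4)\setminus K$. It is positive because this set is connected. By \eqref{step}, $u_{K_j}\le2^{-|\mathbf i|}$ on $B_{\mathbf i}$ when $j\geq|\mathbf i|$. So the limit vanishes continuously on $K$, and a) holds.

\emph{Step 3: the dimension.} Let $u$ satisfy \eqref{u}. If $\mu$ were zero, $u$ would be a solution with an interior minimum, so $\mu\ne0$. For all sufficiently long words, $B_{\mathbf i}\subset O$. Apply \eqref{step} to $u\circ S_{\mathbf i}$ and let $j\to\infty$. Iterating, and using Lemma \ref{basic} c), we obtain
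\[
\mu(K_{\mathbf i})\le C_u\prod_{l=1}^{k}C_1^{p-1}r^{n-1}g(x_{i_l})^{p-1},
\]
where $C_u$ does not depend on the word. Put $\delta=\alpha/(p-1)$. By \eqref{sum},
\[
\sum_{|\mathbf i|=k}\mu(K_{\mathbf i})^{1+\delta}\le C_u^{1+\delta}\,4^{-k}\,r^{(n-1)\delta k}.
\]
Define $\gamma>0$ by $r^{\gamma\delta}=1/2$, and let $s=n-1+\gamma$. The sets $K_{\mathbf i}$ with $|\mathbf i|=k$ and $\mu(K_{\mathbf i})>r^{sk}$ then have total measure at most $C_u^{1+\delta}2^{-k}$. By the Borel--Cantelli lemma, $\mu$ is concentrated on $\bigcup_lX_l$. Here $X_l$ consists of the points that lie in no such set with $k\ge l$.

Distinct sets $K_{\mathbf i}$ of generation $k$ are at distance at least $r^k$. Hence $\mu(Y)\le r^{-s}(\operatorname{diam}Y)^s$ for every sufficiently small set $Y$ that meets $X_l$. It follows that $\mu\ll H^s$.
\end{proof}

\section{Proof of Theorem \ref{tA}}\label{sA}

Let $f(\eta)=|\eta|^p/p$ and $\Psi(\eta)=\log|\eta|$. By Lemmas \ref{amplify} and \ref{cantor} and rotation invariance, it suffices to show that $e_n$ is favorable. In this section all constants $c,C$ are \emph{absolute}. Put
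\[
m=p-1\ge1,\qquad R=\frac{n-2}m,\qquad z=|x'|-R .
\]
Let $Z$ be a large number, to be chosen at the end, and assume that $R\ge Z^2$.

We describe sets that are invariant under rotations of $x'$ by their traces in the $(z,x_n)$ plane. For a function $v$ of $(z,x_n)$ with $\nabla v\ne0$, the $p$-Laplacian has the sign of
\begin{equation}\label{L}
\mathcal Lv=v_{zz}+v_{x_nx_n}+(m-1)\lan D^2v\,e,e\ran+\frac{mR}{R+z}\,v_z,\qquad e=\frac{\nabla v}{|\nabla v|}.
\end{equation}
Let $\omega$ be the $(n-2)$-dimensional measure of the sphere of radius $R$ in $\R^{n-1}$. The sphere of radius $R+z$ has measure $\omega(1+z/R)^{mR}$.

The domain $D$ is the union of three parts:
\begin{itemize}
\item the half-space $\{x_n>0\}$;
\item the slit $\{|z|<2,\ -2\le x_n\le0\}$, with the closed unit discs centered at $(\pm2,-1)$ removed;
\item the cavity $\mathcal C$, which is the rectangle $\{|z|<Z,\ -3Z-5<x_n<-2\}$ with its corners rounded by quarter circles of radius $1$.
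\end{itemize}
We repeat the slit and the cavity periodically, with period $4R$. Let $U$ and $\mu$ be as in Lemma \ref{per}, and let $\Gamma$ be the part of $S$ that bounds the slit and the cavity. Each point of $\Gamma$ has an exterior tangent unit disc.

The main point is that the ceiling of $\mathcal C$ absorbs slowly. The following subsolution is modeled on a solution of the heat equation on a half-line, with $z$ in the role of time. We write $s=-3-x_n$.

\begin{lemma}\label{sub}
There are absolute constants $\Lambda_1$ and $z_0$ such that
\[
W(z,s)=z^{-2/m}\,s^{3/(2m)}\exp\Big(-z-\frac{s^2}{4z}-\frac{10^4}s+3\Lambda_1z^{-1/3}\Big)
\]
satisfies $\nabla W\ne0$ and $\mathcal LW\ge0$ for $z_0\le z\le R/8$ and $s>0$.
\end{lemma}

\begin{proof}
Write $W=e^{-\Theta}$, where $\Theta=z+s^2/(4z)+a(s)+b(z)$ and
\[
a(s)=\frac{10^4}s-\frac3{2m}\log s,\qquad b(z)=\frac2m\log z-3\Lambda_1z^{-1/3}.
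\]
Put
\[
q=\frac s{2z},\qquad l=-a'=\frac{10^4}{s^2}+\frac3{2ms}.
\]
Then $\Theta_z=1-q^2+b'$ and $\Theta_s=q-l$, where $b'=2/(mz)+\Lambda_1z^{-4/3}$. If $q\le1/2$, then $\Theta_z\ge3/4$. If $q>1/2$, then $s>z_0$, so $l\le1/4$ and $\Theta_s\ge1/4$ provided that $z_0$ is large. Thus $|\nabla\Theta|\ge1/4$.

With $e=(e_z,e_s)=\nabla\Theta/|\nabla\Theta|$, formula \eqref{L} gives $\mathcal LW/(mW)=I-II$, where
\[
I=|\nabla\Theta|^2-\frac R{R+z}\Theta_z,\qquad II=\frac{\Theta_{zz}+\Theta_{ss}}m+\Big(1-\frac1m\Big)\lan D^2\Theta\,e,e\ran .
\]
Since $\Theta_z\ge-q^4$ and $z/(R+z)\le1/8$,
\[
I\ge\Theta_z(\Theta_z-1)+\Theta_s^2-\frac{q^4}8=b'+(b'-q^2)^2+l^2-\frac{10^4}{zs}-\frac3{2mz}-\frac{q^4}8 .
\]
The Hessian of $s^2/(4z)$ is $(2z)^{-1}(2q,-1)\otimes(2q,-1)$. Also $b''<0<a''$. Hence
\[
II\le\frac1{2mz}+\frac{2q^2}z+\frac{a''}m+\frac{4q^2+e_s^2}z+a''e_s^2 .
\]
Direct calculation gives $a''/m\le\frac23l^2$, and $(b'-q^2)^2\ge q^4/2-(b')^2$. The terms in $1/(mz)$ cancel, and we obtain
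\begin{equation}\label{I-II}
I-II\ge\Lambda_1z^{-4/3}-(b')^2+\frac{3q^4}8+\frac{l^2}3-\mathcal R,\qquad \mathcal R=\frac{10^4}{zs}+\frac{6q^2+e_s^2}z+a''e_s^2 .
\end{equation}

To estimate $\mathcal R$, note that $1/s\le l^{1/2}/100$ and $a''\le2l/s\le l^{3/2}/50$. Moreover
\[
e_s^2\le\min\{1,\,16(q^2+l^2)\}\le16q^2+2l^{1/2}.
\]
It follows that
\[
a''e_s^2\le\frac{16\,lq}z+\frac{l^2}{25}\le\frac{8(l^2+q^2)}z+\frac{l^2}{25}.
\]
For $z\ge600$, Young's inequality now gives
\[
\mathcal R\le\frac{100\,l^{1/2}}z+\frac{30q^2}z+\frac{24\,l^2}z+\frac{l^2}{25}\le\frac{l^2}3+\frac{q^4}4+C_2z^{-4/3},
\]
with $C_2$ absolute. Take $\Lambda_1=C_2+1$. Then take $z_0$ so large that $(b')^2\le z^{-4/3}$ for $z\ge z_0$. By \eqref{I-II}, $I-II\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
For a point $P$ of the $(z,x_n)$ plane, let $d_P$ be the distance to $P$ in that plane. Where $d_P\ge1/2$ and $z\ge-R/2$, formula \eqref{L} gives
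\[
\mathcal L\,e^{-4d_P}\ge\big(16m-4(2+2m)\big)e^{-4d_P}\ge0 .
\]
So $e^{-4d_P}$ is a subsolution there and $-e^{-4d_P}$ is a supersolution. We use these as barriers for $U$. No symmetry of $U$ is needed.

\emph{Step 1: upper bounds.} If the unit disc centered at $P$ is exterior to $D$, then
\begin{equation}\label{ext}
U\le\frac{e^{-4}-e^{-4d_P}}{e^{-4}-e^{-12}}\,\max_{\{d_P\le3\}}U\qquad\text{on }\{1\le d_P\le3\}.
\end{equation}
Let $M=\max_{\{x_n=0\}}U$. This maximum is attained within distance $\sqrt5$ of one of the points $(\pm2,-1)$. So \eqref{ext} and Lemma \ref{per} c) give $M\le(1-c)(M+2)$, and hence $M\le C$. Using \eqref{ext} again, we get
\begin{equation}\label{grad}
|\nabla U|\le C\qquad\text{on }\Gamma .
\end{equation}

Let $\Gamma_1$ be the part of the outer wall $\{z=Z\}$ on which $\sqrt Z/2\le s\le\sqrt Z$. The function $(R+z)^{1-R}$ is $p$-harmonic. So in $\mathcal C\cap\{z>2\}$,
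\[
U\le M\Big(\frac{R+2}{R+z}\Big)^{R-1}\le Ce^{-z/2}.
\]
By \eqref{ext},
\begin{equation}\label{small}
|\nabla U|\le Ce^{-Z/2}\qquad\text{on }\Gamma_1 .
\end{equation}

\emph{Step 2: the total mass.} Let $d$ be the distance to $(0,-2)$ in the $(z,x_n)$ plane. The function $\min\{U,M(4-d)^+\}$ agrees with $U$ on $\partial\mathcal C$. By minimality,
\[
\int_{\mathcal C\cap\{d>4\}}|\nabla U|^p\rd x\le M^p\,|\{d<4\}|\le C^m\omega .
\]
Now test the equation in $\mathcal C$ with $\min\{1,(d-4)^+\}$. This gives
\[
\mu(\Gamma\cap\{d>5\})\le\int_{\mathcal C\cap\{4<d<5\}}|\nabla U|^{p-1}\rd x\le C^m\omega .
\]
The rest of $\Gamma$ has area at most $C^m\omega$. In view of \eqref{grad},
\begin{equation}\label{mass}
\mu(\Gamma)\le C^m\omega .
\end{equation}

\emph{Step 3: the mass that reaches the outer wall.} Suppose that $\{d_P<1\}\subset D$ and that $U\ge t$ on $\{d_P\le1/2\}$. Compare $U$ with $t(e^{-4d_P}-e^{-4})/(e^{-2}-e^{-4})$. We find that
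\begin{equation}\label{chain}
\begin{aligned}
U&\ge ct&&\text{on }\{d_{P'}\le1/2\}\text{ whenever }|P'-P|\le1/4,\\
|\nabla U|&\ge ct&&\text{on }\{d_P=1\}\cap\partial D .
\end{aligned}
\end{equation}
Start at $P=(0,2)$, where we may take $t=1$ by Lemma \ref{per} c). Move $P$ down to $(0,-3)$, then across to $(z_0,-3)$, and then down again. This gives
\[
U\ge e^{-C(1+s)}\ge cW\qquad\text{for }z=z_0,\ 0<s\le3Z .
\]

Put $\tau=e^{-Z}Z^{-5/(4m)}$. The formula for $W$ shows that $W\le C_3\tau$ on $\{z=Z\}$ and on $\{s=3Z,\ z_0\le z\le Z\}$, with $C_3$ absolute. Also $W\to0$ as $s\to0$. By Lemma \ref{sub} and comparison,
\[
U\ge c\,(W-C_3\tau)\qquad\text{for }z_0<z<Z,\ 0<s<3Z .
\]
On the other hand, $W\ge c\,e^{Z-z}\tau$ when $Z/2\le z\le Z$ and $\sqrt Z/4\le s\le2\sqrt Z$. So there is an absolute constant $C_4\geq1$ such that $U\ge c\tau$ on the discs of radius $1/2$ centered at $z=Z-C_4$, $\sqrt Z/2\le s\le\sqrt Z$.

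Move these discs horizontally to $z=Z-1$ and use \eqref{chain}. We get $|\nabla U|\ge c\tau$ on $\Gamma_1$. Since $R\ge Z^2$,
\[
\sigma(\Gamma_1)=\tfrac12\sqrt Z\,\omega\,(1+Z/R)^{mR}\ge\tfrac12\sqrt Z\,\omega\,e^{mZ-m/2}.
\]
Therefore
\begin{equation}\label{far}
\mu(\Gamma_1)\ge(c\tau)^m\sigma(\Gamma_1)\ge c^m\,\omega\,Z^{-3/4}.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{grad}, \eqref{small}, \eqref{mass} and \eqref{far},
\[
\int_\Gamma\big(\log|\nabla U|+1-U_{x_n}\big)\rd\mu\le C\mu(\Gamma)-\frac Z2\,\mu(\Gamma_1)\le\omega\big(C^m-c^mZ^{1/4}\big).
\]
This is negative if $Z=C_5^m$ with $C_5$ a large absolute constant. Lemma \ref{top} then shows that $e_n$ is favorable. The only restriction on $n$ was $R\ge Z^2$, that is, $n-2\ge mC_5^{2m}$. It holds when $n\ge C_0^{\,p}$ for a suitable absolute constant $C_0$.
\end{proof}

\section{Proof of Theorem \ref{tB}}\label{sB}

Let $1<p<n$. For a large number $T$, put
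\[
\lambda=1-\frac1T,\qquad F(\eta)=|\eta|+\lambda\eta_n,\qquad f=\frac{F^p}p,\qquad k=\frac{n-p}{p-1}>0 .
\]
In this section constants depend only on $n$ and $p$. In particular they do not depend on $T$. We have
\begin{equation}\label{hess}
D^2f=(p-1)F^{p-2}\,\nabla F\otimes\nabla F+F^{p-1}D^2F .
\end{equation}
Here $D^2F(\eta)$ is positive semidefinite with kernel $\R\eta$, and $\lan\nabla F(\eta),\eta\ran=F(\eta)>0$. So $f$ is admissible. Formula \eqref{density} becomes
\begin{equation}\label{densF}
\rd\mu=F(\nabla U)^{p-1}F(\nu)\rd\sigma .
\end{equation}

A ceiling has $\nu=-e_n$ and $F(\nu)=1/T$, so it absorbs very little. However, the equation is not rotation invariant, and a cavity will make only the direction $e_n$ favorable. We choose $\Psi$ so that Lemma \ref{ripple} covers all other directions.

Let $\theta(\eta)\in[0,\pi]$ be the angle between $\eta$ and $-e_n$. Then $F(\eta)=|\eta|\varphi(\theta)$, where $\varphi(\theta)=1-\lambda\cos\theta$. Define
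\[
\psi(\theta)=\int_\theta^\pi\frac{t-\lambda\sin t}{\varphi(t)^2}\rd t,\qquad\Psi(\eta)=\log F(\eta)+\psi(\theta(\eta)).
\]
The function $\Psi$ is continuous and satisfies \eqref{Psi}. Since $\psi$ extends to a smooth even function on $(-\pi,\pi)$, $\Psi$ is smooth off the closed ray through $e_n$.

The function $\varphi$ is increasing on $[0,\pi]$, so $0\le t-\lambda\sin t=\int_0^t\varphi\le t\varphi(t)$. Also $\varphi(t)\ge1/T+t^2/\pi^2$. Consequently
\begin{equation}\label{psi}
0\le\varphi\psi\le\frac{\pi^2}2,\qquad\psi(0)\le C\log T .
\end{equation}

\begin{lemma}\label{others}
Every unit vector $N\ne e_n$ is favorable for $\Psi$.
\end{lemma}

\begin{proof}
Let $P$ be a two-dimensional subspace containing $N$ and $e_n$, and use polar coordinates in $P$. Let $e_\theta$ be the angular unit vector at $N$. Take $a=N$ and $b=e_\theta-(\varphi'/\varphi)N$. Then $\lan\nabla F(N),b\ran=0$. By \eqref{hess}, $a$ and $b$ are orthogonal for $D^2f(N)$.

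From \eqref{Psi} we get $\lan D^2\Psi(N)a,a\ran=-1$. Since $(\varphi^2\psi')'=-\varphi$,
\[
\lan D^2\Psi(N)b,b\ran=\frac1\varphi+\psi''+\frac{2\varphi'}\varphi\psi'=\frac1\varphi+\frac{(\varphi^2\psi')'}{\varphi^2}=0 .
\]
Thus \eqref{trace} holds, and Lemma \ref{ripple} applies.
\end{proof}

We next find barriers whose constants do not depend on $T$. For $x\neq0$ let $h(x)>0$ be defined by $|x-\lambda h(x)e_n|=h(x)$. Thus $h$ is homogeneous of degree $1$,
\[
\{h<t\}=B(\lambda te_n,t),\qquad h(x)\ge|x|/2 .
\]
Differentiating the defining relation gives $F(\nabla h)=1$ and $\nabla F(\nabla h(x))=x/h(x)$. The field $x\,h(x)^{-n}$ is divergence free, and $(k+1)(p-1)=n-1$. Hence, for each $w$, the functions
\[
-h(x-w)^{-k}\qquad\text{and}\qquad h(w-x)^{-k}
\]
are solutions away from $w$.

\begin{lemma}\label{ball}
Let $v$ be a continuous subsolution in $B(P,7\rho)$, with $0\le v\le M$ and $v=0$ on $\overline B(P,\rho)$. Then
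\[
v\le(1-c)M\qquad\text{on }\overline B(P+2\lambda\rho e_n,3\rho).
\]
If the ball $B(P,\rho)$ is tangent at $x$ to a $C^{1,1}$ boundary of $\{v>0\}$, and $v$ is $C^1$ up to that boundary, then $F(\nabla v(x))\le CM/\rho$.
\end{lemma}

\begin{proof}
Put $w=P-\lambda\rho e_n$. Then $\{h(\cdot-w)<t\rho\}=B(P+(t-1)\lambda\rho e_n,t\rho)$. Comparison in $\{\rho<h(\cdot-w)<4\rho\}\subset B(P,7\rho)$ gives
\[
v(x)\le M\,\frac{1-(h(x-w)/\rho)^{-k}}{1-4^{-k}} .
\]
Both assertions follow, the second because $F(\nabla h)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
By Lemmas \ref{amplify}, \ref{cantor} and \ref{others}, it remains to show that $e_n$ is favorable for all large $T$.

Put $r=|x'|$. Let $\Gamma$ be the surface of revolution of the following $C^{1,1}$ curve in the $(r,x_n)$ half-plane. The curve consists, in order, of
\begin{itemize}
\item the left half of the unit circle centered at $(2,-1)$, from $(2,0)$ to $(2,-2)$;
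\item the horizontal segment to $(T/2,-2)$, which generates the ceiling $\Gamma_0$;
\item the quarter circle centered at $(T/2,-2-T/2)$, ending at $(T,-2-T/2)$;
\item the vertical segment to $(T,-2-T)$;
\item the quarter circle centered at $(0,-2-T)$, ending at $(0,-2-2T)$, which generates a hemisphere $\Gamma_1$.
\end{itemize}
Let $D$ be the upper half-space together with the region enclosed by $\Gamma$, repeated with period $10T$. Let $\mathcal C$ be the part of this region below $\{x_n=-2\}$. It is convex, and it contains the ball $B(-(T+2)e_n,T)$. Its boundary consists of a part of $\Gamma$ and the opening $\Sigma=\{x_n=-2,\ r\le2\}$. Let $U$ and $\mu$ be as in Lemma \ref{per}.

\emph{Step 1: upper bounds.} Let $M=\max_{\{x_n=0\}}U$. It is attained at a point $x$ with $r\le2$. Let $P$ be the point with coordinates $(2,-1)$ in the same half-plane as $x$. Then $U=0$ on $\overline B(P,1)$ and $|x-P-2\lambda e_n|\le\sqrt5$. Lemmas \ref{ball} and \ref{per} c) give $M\le(1-c)(M+6)$. So $M\le C$.

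On $\Sigma$ we have $h(-x)\le4$. By comparison,
\[
U\le M\,(4/h(-x))^k\le C|x|^{-k}\qquad\text{in }\mathcal C .
\]
We claim that
\begin{equation}\label{decay}
F(\nabla U(x))\le C|x|^{-k-1}\qquad\text{for }x\in\Gamma .
\end{equation}
If $|x|\le10$, apply Lemma \ref{ball} to $U$, using an exterior tangent ball of radius $1$. If $|x|>10$, apply it to the function that equals $U$ in $\mathcal C$ and $0$ elsewhere. This function is a subsolution away from $\Sigma$. Since $\mathcal C$ is convex, we may use a tangent ball of radius $\rho=|x|/20$. The enlarged ball of radius $7\rho$ lies outside $B(0,|x|/2)$, so it misses $\Sigma$. This proves \eqref{decay}.

Recall that $(k+1)(p-1)=n-1$. Integrating \eqref{decay}, we obtain
\begin{equation}\label{ints}
\begin{gathered}
\int_\Gamma F(\nabla U)^p\rd\sigma\le C,\qquad\int_{\Gamma\setminus\Gamma_0}F(\nabla U)^{p-1}\rd\sigma\le C,\\
\int_{\Gamma_0}F(\nabla U)^{p-1}\rd\sigma\le C\log T .
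\end{gathered}
\end{equation}

\emph{Step 2: the mass that reaches the hemisphere.} Put
\[
\mathcal B(s,t)=\{x:\ h(se_n-x)<t\}=B((s-\lambda t)e_n,t).
\]
For $-3\le s\le2$ the ball $\mathcal B(s,1)$ lies in $D$. Suppose that $U\ge a$ on $\mathcal B(s,1/8)$. Comparison with $a\,(h(se_n-x)^{-k}-1)/(8^k-1)$ gives $U\ge ca$ on $\mathcal B(s,1/2)$, and this ball contains $\mathcal B(s-1/8,1/8)$. By Lemma \ref{per} c), $U\ge1$ on $\mathcal B(2,1/8)$. After forty steps we find that $U\ge c$ on $\mathcal B(-3,1/8)$.

Since $\lambda T=T-1$, we have $\mathcal B(-3,T)=B(-(T+2)e_n,T)\subset\mathcal C$. Another comparison gives
\[
U(x)\ge c\,\big(h(-3e_n-x)^{-k}-T^{-k}\big)\qquad\text{in }\mathcal B(-3,T)\setminus\mathcal B(-3,1/8).
\]
Both sides vanish on $\Gamma_1$. So $F(\nabla U)\ge cT^{-k-1}$ there. On $\Gamma_1$ we also have $\nu_n\ge0$, and hence $F(\nu)\ge1$. By \eqref{densF},
\begin{equation}\label{hemi}
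\mu(\Gamma_1)\ge cT^{-(n-1)}\sigma(\Gamma_1)\ge c .
\end{equation}

\emph{Step 3: conclusion.} Since $\Psi(e_n)=\log(1+\lambda)\geq0$, the integrand in Lemma \ref{top} is at most
\[
\log F(\nabla U)+\big(1+\psi(\theta(\nu))\big)+|\nabla U| .
\]
We estimate the three terms in reverse order. By \eqref{densF}, $|\nabla U|\rd\mu=F(\nabla U)^p\rd\sigma$. So the last term contributes at most $C$, by \eqref{ints}.

By \eqref{psi}, the function $F(\nu)(1+\psi(\theta(\nu)))$ is at most $C$ on $\Gamma$. On $\Gamma_0$ it is at most $CT^{-1}\log T$. So \eqref{ints} shows that the middle term contributes at most $C+CT^{-1}(\log T)^2\le C$.

Finally, $\log^+F(\nabla U)\rd\mu\le2F(\nabla U)^p\rd\sigma$. On $\Gamma_1$ we have $\log F(\nabla U)\le C-\log T$, by \eqref{decay}. Using \eqref{hemi}, we conclude that for large $T$,
\[
\int_\Gamma\big(\Psi(\nabla U)-\Psi(e_n)+1-U_{x_n}\big)\rd\mu\le C-c\log T<0 .
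\]
By Lemma \ref{top}, $e_n$ is favorable. This completes the proof of Theorem \ref{tB}.
\end{proof}

\end{document}
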